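# The derivational complexity of higher-order path orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Termination by the multiset path order implies primitive recursive derivation lengths, and termination by the lexicographic path order implies multiply recursive ones. We prove the corresponding sharp theorems for the higher-order recursive path order (HORPO) and the computability path order (CPO). Monomorphic systems reach exactly ε₀, with a sharp bound at each type order. Polymorphism raises the levels ω and ω^ω of the two classical theorems to ε_ω and ε_{ω^ω}, under a condition on type variables. Without this condition, a single finite system outgrows every provably total function of ID₁. CPO with inductive types has exactly the strength of Π¹₁-CA₀. Finally, the height of HORPO on Gödel's T is the Bachmann–Howard ordinal.

## 1. Introduction

### Previous results

What does a termination proof by a path order say about the length of computations? For first-order rewriting the answer is known.

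- The multiset path order gives primitive recursive bounds (Hofbauer [Hof]). The lexicographic path order gives multiply recursive bounds (Weiermann [We95]). Both results are sharp.
- Buchholz [Bu] derived both by proving, in fragments of arithmetic, that finitely branching approximations of the orders are well-founded. Powell [Po] extended this analysis to abstract path orders.
- Arbitrary simplification orders reach exactly the small Veblen ordinal [We94, Lep].

Powell asks for bounds for orders where none is known, and mentions orders on higher-order functionals. The standard ones are HORPO [JR99, JR07] and its successor CPO [BJR08, BJR15]. To my knowledge, no upper bound on derivation lengths was known for either.

Sharp bounds were known for particular calculi, notably Gödel's T and its fragments [WW]. Wilken and Weiermann [WW] also conjectured that an order for T generalizing the recursive path order would have the Bachmann–Howard ordinal as its order type.

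### New results

Let dc_R(k) be the maximal length of a reduction, by the rules of R and β, from a term of size at most k. Start terms may be open and may contain arbitrarily high types.

A *certificate* for R is a CPO proof that its rules decrease. The following terms are defined precisely in §2.

- *Core* means that the rules for inductive types are not used.
- *Flat* means that no sort is placed above an arrow type.
- *Regular* means that no comparison introduces a new type variable.

Put ω₁ = ω and ω_{k+1} = ω^{ω_k}. The theory CT_i is PA with a compositional truth predicate and Σ_i-induction in the extended language.

**Theorem A.** For each row of the table:

(i) if a finite system R has a certificate of the given kind, then dc_R is provably total in the given theory;

(ii) every provably total function of the theory is eventually dominated by dc_R for some such R.

| | Certificate | Theory | Fast-growing levels below |
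|---|---|---|---|
| 1 | core, monomorphic, flat, of order ≤ n (n ≥ 1) | IΣ_{n+1} | ω_{n+1} |
| 2 | core, monomorphic | PA | ε₀ |
| 3 | core, polymorphic, regular, multiset status only | CT₀ | ε_ω |
| 4 | core, polymorphic, regular | CT₁ | ε_{ω^ω} |
| 5 | arbitrary | Π¹₁-CA₀ | ψ₀(Ω_ω) |

Row 2 also holds for HORPO. In row 5, monomorphic systems suffice for (ii).

The case n = 1 of row 1 contains Weiermann's theorem. The regularity hypothesis in row 4 cannot be dropped.

**Theorem B.** There is a finite polymorphic system R with a core certificate such that dc_R eventually dominates every provably total function of ID₁.

The last result confirms the prediction of Wilken and Weiermann for HORPO. Since HORPO is partial, order type is read as height.

**Theorem C.** On the terms of Gödel's T, with the recursors above 0 and s in the precedence, the union of HORPO and β-reduction has height exactly the Bachmann–Howard ordinal.

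We do not treat type constructors other than →, or the "small symbols" extension of [BJR15]. For non-regular core certificates, the exact bound between Theorem B and row 5 remains open.

### Results used

**(K1)** Every provably total function of IΣ_k is eventually dominated by a fast-growing function F_α with α < ω_k [FW]. Those of PA are definable in Gödel's T [AF].

**(K2)** For k ≥ 1, IΣ_k proves uniform Σ_{k+1}-reflection for elementary arithmetic EA [Lei].

**(K3)** CT₀ and CT₁ have the same arithmetical theorems as PA plus transfinite induction below λ, for λ = ε_ω and λ = ε_{ω^ω} respectively [KR]. Hence, by [FS], each of their provably total functions has the form v(x, d(x)), where d(x) is the least i such that g(x,i+1) ≥ g(x,i). Here v and g are primitive recursive, and g takes as values ordinal notations below a fixed α < λ.

Let T(Ω_n) extend T by tree types Ω₁,…,Ω_n, with Ω₀ = N. The type Ω_j has a leaf e_j and constructors sup_{ij} : (Ω_i→Ω_j)→Ω_j for i < j. There are iterators into every type:

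> it(e_j, x, Ḡ) = x,  it(sup_{ij}(F), x, Ḡ) = G_i (λy. it(F y, x, Ḡ)).  (1)

Products and destructors, which some presentations include, can be eliminated by the usual codings.

**(K4)** Every provably total function of Π¹₁-CA₀ is provably total in some ID_n [BFPS], and hence is definable in some T(Ω_n) [AT, §6]. For ID₁, the calculus T(Ω₁) suffices [How; AT, §2].

**(K5)** If ID₁ proves that an element lies in the well-founded part of an arithmetical relation, its rank is below the Bachmann–Howard ordinal. The heights of the trees denoted by closed terms of T(Ω₁) are cofinal in that ordinal [How; BFPS; AF, §9].

## 2. Definitions

### Terms and systems

Types are built by → from finitely many sorts and from type variables. A type is *ground* if it has no type variables. Sorts have order 0, and U→V has order max(ord U + 1, ord V).

A signature is a finite set of symbols. Each has a list of type parameters, a type over these parameters, and an arity. Terms are the well-typed expressions x, f(t₁,…,t_n), tu and λx.t, modulo renaming of bound variables. Here n is the arity of f, and each occurrence of f carries types for its parameters. The type of t is τ(t). Size counts type annotations.

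A *system* R is a finite set of rules l → r with τ(l) = τ(r), such that all free variables and type variables of r occur in l. An *instance* substitutes ground types for type variables and terms for variables. Reduction applies rule instances and β in arbitrary contexts, on terms whose types are all ground.

### Core CPO

A *type order* is a strict order > on types, stable under type substitution, such that:

- (T1) U→V > V.
- (T2) The transitive relation ⋗ generated by > and the pairs (U→V) ⋗ U is well-founded.
- (T3) If U→V > T, then V ≥ T, or T = U→V′ with V > V′.

It is *flat* if no sort is above an arrow type.

A *precedence* is a quasi-order on symbols, ignoring their type parameters. Each equivalence class has a *status*, lexicographic or multiset. The status extends a relation on terms to argument lists. For multisets we allow the extension of the transitive closure.

We define judgments s ≻^X v, where X is a finite set of variables. We omit X when it is empty. We write s ≻_τ v when s ≻ v and τ(s) ≥ τ(v), and ⪰ for reflexive closure.

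For s = f(t̄) the rules are:

- (F▷) s ≻^X v if t_i ⪰_τ v for some i.
- (F>) s ≻^X g(ū) if f > g and s ≻^X u_j for all j.
- (F=) s ≻^X g(ū) if f ≃ g, s ≻^X u_j for all j, and t̄ (≻_τ)_stat ū.
- (F@) s ≻^X uv if s ≻^X u and s ≻^X v.
- (Fλ) s ≻^X λy.v if s ≻^{X∪{y}} v, with y fresh.
- (FX) s ≻^X y if y ∈ X.

For applications and abstractions they are:

- (@▷) tu ≻ v if t ⪰ v or u ⪰_τ v.
- (@=) tu ≻ t′u′ if t = t′ and u ≻ u′, or if each v ∈ {t′,u′} satisfies t ≻_τ v, u ⪰_τ v or tu ≻_τ v.
- (@λ) tu ≻ λy.v if tu ≻ v and y ∉ FV(v).
- (@β) (λx.t)u ≻ v if t[u/x] ⪰ v.
- (λ▷) λx.t ≻ v if t ⪰_τ v and x ∉ FV(v).
- (λ=) λx.t ≻ λx.v if t ≻ v.
- (λ≠) λx.t ≻ λy.v if λx.t ≻ v, y ∉ FV(v) and τ(x) ≠ τ(y).
- (λη) λx.tx ≻ v if t ⪰ v and x ∉ FV(t).

These are the rules of [BJR15, Fig. 1], with X omitted where it is always empty. By induction, s ≻^X v implies FV(v) ⊆ FV(s) ∪ X.

### Inductive types

A symbol f : T₁→…→T_m→A without type parameters, where A is a sort, may have a set Acc(f) of *accessible* positions. For i ∈ Acc(f), the sort A occurs only positively in T_i, and A ⋗ B for every other sort B in T_i.

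For t = f(t₁,…,t_n) t_{n+1}…t_k, put acc(t) = {t_i : i ∈ Acc(f), i ≤ k}. For other terms, acc(t) = ∅. Let ▷_a be the transitive closure of the relation "τ(t) is a sort and v ∈ acc(t)".

Some sorts may be declared *basic*. Every type below a basic sort must be a basic sort. So must every accessible argument type of a symbol whose target A is basic. Write t ▷_b v if v is a subterm of t of basic sort in which no bound variable of t has become free.

Full CPO changes two rules. The premise of (F▷) becomes t_i ⊵_a-accessibility through a basic subterm, that is, t_i ⊵_b · ⊵_a · ⪰_τ v. In (F=), the relation ≻_τ is enlarged by the pairs (t,u) for which there are v and w̄ with

> t ▷_a v,  s ≻^X w_j for all j,  τ(t) ≥ τ(v w̄),  v w̄ ⪰_τ u.  (2)

This includes the accessibility rules of both [BJR08] and [BJR15].

### Certificates

A *certificate* for R consists of the above parameters and a derivation of l ≻ r for each rule. It is:

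- *core* if it uses only the core rules, in which case we take all Acc(f) empty;
- *monomorphic* if neither it nor the signature has type variables;
- *regular* if, in each judgment s ≻^X v, every type variable of v occurs in s.

The *order* of a monomorphic certificate is the largest order of the type of a symbol or of a subterm occurring in it.

### HORPO

HORPO [JR99] identifies all sorts. The comparison s ≻_H t requires τ(s) = τ(t) and one of the following.

1. s = f(s̄), and s_i ⪰_H t for some i.
2. s = f(s̄), and t is an application t₁t₂…t_k, or is g(t̄) with f > g, or is g(t̄) with f ≃ g and s̄ (≻_H)_stat t̄. In each case every t_j satisfies s ≻_H t_j, or s_i ⪰_H t_j for some i.
3. s = s₁s₂, t = t₁t₂, and {s₁,s₂} (≻_H)_mul {t₁,t₂}.
4. s = λx.s′, t = λx.t′, and s′ ≻_H t′.

In case 3 the types force s₁ ⪰_H t₁ and s₂ ⪰_H t₂. Thus each case is derivable by core rules, and upper bounds for core CPO apply to HORPO.

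## 3. A termination proof for a fixed certificate

We combine Buchholz's idea of approximating the order with the Tait–Girard computability argument used in [BJR15]. Section 4 formalizes this one proof in each of the five theories.

### 3.1 Reducing the type order

**Lemma 1.** We may assume that > is primitive recursive, and that V > V′ implies U→V > U→V′. We may also assume that ground types have positive integer weights such that

> ‖U→V‖ = ‖U‖ + ‖V‖ + 1,  and T > U implies ‖T‖ > ‖U‖.

The condition A ⋗ B for accessible arguments is replaced by ‖A‖ > ‖B‖. Flatness and basic sorts are preserved.

*Proof.* By stability and (T2), a type variable is above no type, and every type below a sort is ground. By (T3) and induction on the left type, every comparison follows from comparisons A > U, with A a sort, by the rules

> V ≥ T ⟹ U→V > T,  V > V′ ⟹ U→V > U→V′.

Keep the finitely many comparisons A > U needed for the certificate. Replace > by their closure under these rules and transitivity. This order is stable and satisfies (T1) and (T3).

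If A > U was kept, then A ⋗ B in the old order for every sort B in U. So we can choose the weights of the sorts successively along ⋗, each sufficiently large. This gives the weight conditions and (T2). There are finitely many types of each weight, so the order is primitive recursive.

A descending chain from a sort begins with a kept comparison. This gives the last assertion. ∎

### 3.2 The approximation

Let P be the set of pairs (s,v) such that s ≻ v occurs in the certificate and τ(s) ≥ τ(v). Let ⇝ be the least relation on terms with ground types such that:

- (a) sσ ⇝ vσ for every (s,v) ∈ P and every instance σ.
- (b) (λx.b)u ⇝ b[u/x].
- (c) Type-preserving steps may be performed in any context.
- (d) Suppose t : U→V, t ⇝ t′ and u : U. If V ≥ τ(t′), then tu ⇝ t′. If τ(t′) = U→V′ with V > V′, then tu ⇝ t′u.

This relation contains reduction by R and β. It is stable under substitution and never increases the type. From now on, *reduct* means one-step ⇝-reduct. An abstraction λy.v is *vacuous* if y ∉ FV(v).

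**Lemma 2.**

1. Every reduct of tu is built, by application and by vacuous abstractions of type ≤ τ(tu), from the following terms:
   - reducts of t;
   - u and its reducts;
   - terms tu′ with u ⇝ u′;
   - b[u/x] and its reducts, if t = λx.b.
2. Every reduct of λx.b is built, by vacuous abstractions of type < τ(λx.b), from the following terms:
   - b and its reducts;
   - terms λx.b′ with b ⇝ b′;
   - t and its reducts, if b = tx with x ∉ FV(t).

*Proof.* This is immediate for (b), (c) and (d).

For (a), note that s is not a variable. If the conclusion of an @-rule or λ-rule is in P, then each of its premises is an equality or is in P. This follows from (T1), and for (λ=) from (T1) and (T3). Now use induction on the derivation of s ≻ v.

Two cases need comment. In (@▷), the alternative t = v is impossible, because τ(t) > τ(tu) ≥ τ(v). In (λ≠), the type inequality is strict, and it stays strict in every instance. ∎

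Let W be the well-founded part of the relation that leads from a term to its reducts and to its immediate subterms. Thus t ∈ W if and only if all its reducts and immediate subterms are in W.

### 3.3 Computability

Let Θ be a set of ground types, closed under type subexpressions and downward under >. Assume that it contains the sorts, and the types of all instances of symbols and of subterms in the certificate.

For T ∈ Θ we define a set C_T of *computable* terms of type T. Their subterms may have types outside Θ. Put

> C_{U→V} = {t : tu ∈ C_V for all u ∈ C_U}.

For a term t of sort A we want

> t ∈ C_A ⟺ t ∈ W, and all reducts of t and all members of acc(t) are computable.  (3)

We treat the sorts in order of increasing weight.

- **Core case.** Let t ∈ C_A if t ∈ W and every t′ with t ⇝* t′ and τ(t′) < A is computable.
- **General case.** Let C_A be the least solution of (3). Types below A contain only lighter sorts. Accessible argument types contain only lighter sorts and positive occurrences of A. So (3) is a positive inductive definition.

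**Lemma 3.** Equivalence (3) holds, and for every T ∈ Θ:

- (C1) C_T ⊆ W.
- (C2) Reducts of members of C_T are computable.
- (C3) Let t : T be a non-abstraction whose immediate subterms are in W. If its reducts and the members of acc(t) are computable, then t ∈ C_T. In particular, variables are computable.
- (C4) If T = U→V and b[u/x] ∈ C_V for all u ∈ C_U, then λx.b ∈ C_T.

*Proof.* We use induction on ‖T‖.

Let T be a sort. In the core case, (3) follows from the definition and (C2) at lower types. Statements (C1)–(C3) follow from (3) and (C1) at lower types.

Now let T = U→V. Take a variable x : U, which is computable.

(C1) If t ∈ C_T, then tx ∈ C_V ⊆ W, so t ∈ W.

(C2) Let t ∈ C_T and t ⇝ t′. By (T3) there are two cases. If V ≥ τ(t′), then tx ⇝ t′. Otherwise τ(t′) = U→V′ with V ≥ V′, and tu ⇝ t′u for all u ∈ C_U. In either case (C2) at V shows that t′ is computable.

*Claim.* Let t : T be in W, and let its reducts and the members of acc(t) be computable. If t = λx.b, assume also the hypothesis of (C4). Then t ∈ C_T.

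We show tu ∈ C_V for u ∈ C_U, by W-induction on u, using (C3) at V. Both t and u are in W, and acc(tu) ⊆ acc(t) ∪ {u}. The terms listed in Lemma 2(1) are computable by the assumptions, by (C2) at U and V, and by the induction hypothesis on u. Application preserves computability. So does vacuous abstraction at types ≤ V, by (C4) at those types. This proves the claim.

(C3) By (C1), the hypotheses give t ∈ W. Apply the claim.

(C4) We have b = b[x/x] ∈ W. By W-induction, we show λx.b′ ∈ C_T for every b′ : V with b ⇝* b′. Each such b′ satisfies the hypothesis of (C4), by stability and (C2).

Consider the terms listed in Lemma 2(2) for λx.b′.

- The term b′ and its reducts are computable.
- Let b′ ⇝ b″. If τ(b″) = V, then λx.b″ is computable by the induction hypothesis. Otherwise it is computable by (C4) at a lighter type.
- If b′ = tx with x ∉ FV(t), then tu = b′[u/x] ∈ C_V for all u ∈ C_U. So t and its reducts are computable.

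Vacuous abstraction at types below T preserves computability. Thus all reducts of λx.b′ are computable, so λx.b′ ∈ W, and the claim applies. ∎

### 3.4 Function symbols

In the core case, let ⊐ be ⇝ restricted to computable terms. In the general case, also put t ⊐ t′ for computable t and t′ if either of the following holds:

- τ(t) > τ(t′);
- t and t′ have the same sort, and t′ = v w̄ with v ∈ acc(t) and w̄ computable.

**Lemma 4.** The relation ⊐ is well-founded. In the general case:

1. Every t ∈ W of basic sort is computable.
2. If t and w̄ are computable, t ▷_a v and τ(t) ≥ τ(v w̄), then v w̄ is computable and t ⊐⁺ v w̄.

*Proof.* The core case follows from (C1).

In the general case, an infinite chain eventually has constant type. By (C1), this type is a sort A. Let Y be the set of terms in C_A that start no infinite chain of sort A. Write C_T[Y] for the predicate computed with Y in place of C_A.

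Suppose t satisfies the right side of (3) with Y in place of C_A. Then t ∈ C_A, and its reducts of sort A lie in Y. Let v ∈ acc(t) have type U₁→…→U_k→A. The sort A occurs only negatively in each U_j, so C_{U_j} ⊆ C_{U_j}[Y]. Hence v w̄ ∈ Y for all computable w̄. It follows that t ∈ Y. By leastness, Y = C_A.

Statement 1 follows by W-induction from (3), since the reducts and accessible arguments of t have basic sorts.

For statement 2, the term v is computable by (3), and hence so is v w̄. If τ(v w̄) < τ(t), we are done. Otherwise the sort A of t occurs in τ(v). Along the chain of accessible arguments from t to v, a change of sort strictly lowers the weight, and A could not then occur in τ(v). So all terms before v in the chain have sort A. Thus the chain, with v replaced by v w̄, is a ⊐-chain. ∎

**Lemma 5.** If t̄ is computable, then so is f(t̄).

*Proof.* Use induction on the precedence. Within one equivalence class, treat all instances of all its symbols together. Use an inner induction on t̄ along the status extension of ⊐⁺.

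By (C3), it suffices to show that every reduct of f(t̄) is computable. A step inside an argument is covered by the inner induction.

Any other step comes from (a), with f(t̄) = sσ. For each judgment s ≻^X v in the certificate, we show that vσ is computable whenever σ is extended to X by computable terms. The proof is by induction on the derivation.

- (FX) and (F@) are immediate.
- (Fλ) follows from (C4).
- (F▷) follows from (C2). In the general case, also use Lemma 4(1) for ▷_b and (3) for ▷_a.
- (F>) follows from the induction on the precedence.
- In (F=), the new arguments ūσ are computable by the induction on the derivation. Each comparison by ≻_τ becomes a ⇝-step. Each comparison (2) becomes a ⊐⁺-step, by Lemma 4(2). So the inner induction hypothesis applies. ∎

**Corollary 6.** If all subterms of t have types in Θ, then t ∈ W.

*Proof.* By induction on t, the term tσ is computable for every computable substitution σ. This uses (C4) and Lemma 5. Take σ to be the identity and apply (C1). ∎

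## 4. Upper bounds

We prove Theorem A(i). In each theory it suffices to prove that all terms are in W. Indeed, reduction by R and β is finitely branching, and there are finitely many terms of each size up to renaming.

### 4.1 Row 5

Let Θ be the set of all ground types. In Π¹₁-CA₀ the following exist as sets:

- the well-founded part W;
- the finitely many least fixed points C_A;
- the family of all C_T, by arithmetical recursion on types;
- the sets Y of Lemma 4.

All inductions in §3 concern formulas arithmetical in these sets. So the proof formalizes, and König's lemma bounds the reductions from each term.

### 4.2 Regular core certificates

For the other rows the certificate is core and regular. If (s,v) ∈ P, then all free variables and type variables of v occur in s. So sσ determines vσ. Hence each term has finitely many reducts, and they can be listed primitive recursively.

We may therefore define t ∈ W by a Σ₁ formula: for some k, every sequence of reduct and subterm steps from t has length at most k. Let h(t) be the least such k. The relation h(t) = k is primitive recursive. IΣ₁ proves that t ∈ W exactly when its reducts and immediate subterms are in W.

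Induction on W now becomes induction on h. The inductions on the precedence and on the certificate are finite and are carried out externally.

Let m ≥ 1 bound the arities. Assign to an argument list t̄ the tuple of numbers h(t_i)+1. Sort it in decreasing order if the status is multiset, and pad it with zeros to length m. The inner induction of Lemma 5 becomes lexicographic induction on this tuple. For a Π_k formula, this amounts to m nested Π_k-inductions.

### 4.3 Rows 3 and 4

Let Θ be the set of all ground types. The core definition gives an arithmetical formula for C_T, primitive recursively in T. Express "t is computable" by applying the truth predicate Tr to the formula for C_{τ(t)} at t. The compositional axioms give the defining clauses.

Work in CT₀. Call a class *coded* if it is the extension, under Tr, of a possibly nonstandard formula. Coded classes are closed under arithmetical definitions and satisfy induction. For each k, the computable terms with types of weight at most k form a coded class: take the disjunction of the relevant formulas.

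Lemma 3 up to weight k mentions only this class. For a given term, the induction in Corollary 6 also involves only bounded weights. So only the inner induction of Lemma 5 remains to be justified.

**Row 4.** Its induction formula says that every f(t̄) in the given precedence class, with computable arguments of the given measure, is computable. This formula is Π₁ in Tr. So the induction is available in CT₁.

**Row 3.** Fix p = f(t̄) with computable arguments. The proof applies the inner induction hypothesis to two kinds of terms:

- terms obtained from p by reducing one argument;
- terms g(ū)σ, where s ≻^X g(ū) is derived by (F=) and sσ = p.

With multiset status, each u_j equals an argument of s or lies below one in (≻_τ)⁺. It therefore contains no variable from X. By regularity, g(ū)σ is determined by p and the judgment.

Thus p has a finite, primitive recursive list of such *calls*. Each has computable arguments, and a smaller value of

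> ν(f(t̄)) = Σ_i (m+1)^{h(t_i)}.

So the calls reachable from p form a finite set. Restricted to this set, the induction on ν is a bounded induction in Tr. It is available in CT₀.

### 4.4 Rows 1 and 2

For a monomorphic certificate, let Θ be the least set satisfying the conditions of §3.3. It is finite by Lemma 1. Computability is then arithmetical, and PA proves Lemmas 3 and 5.

Suppose the certificate is flat and of order at most n. Then every type in Θ has order at most n. At sorts, computability is just membership in W. At a type of order k ≥ 1 it is Π_{k+1}.

Argument types have order at most n−1, so their computability predicates are Σ₁ or Π_n. The induction formulas in the claim, in (C4) and in Lemma 5 have the following forms:

- for all u ∈ C_U with h(u) ≤ k, tu ∈ C_V;
- for all b′ : V with b ⇝* b′ and h(b′) ≤ k, λx.b′ ∈ C_T;
- for all computable t̄ of the given measure, f(t̄) is computable.

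All three are Π_{n+1}. So IΣ_{n+1} proves Lemmas 3 and 5.

It remains to handle start terms with types outside Θ. Their computability predicates have unbounded logical complexity. We show that they need no further induction, and then apply reflection.

Call a type or term *high* if the type is outside Θ. Call a term *good* if it is computable, or if it is high and in W. A *spine* is a term x ū or (λx.b)u ū all of whose proper prefixes, as an iterated application, are high.

**Lemma 7.** The theory in question proves:

- (H1) A spine x ū with ū ∈ W is good.
- (H2) A spine (λx.b)u ū with b, u, ū ∈ W is good if its contractum b[u/x] ū is good.

*Proof.* Clause (a) applies neither at the root of a high term, nor at the root of tu with t high. If tu is high, then so is t. By induction, all steps from high terms preserve the type, and clause (d) never applies to tu with t high.

So a spine reduces only by its head β-step or by a type-preserving step in one component. Likewise a high abstraction reduces only in its body. It is therefore in W if its body is.

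Use induction on the sum of h+1 over the components of the spine. For (H2), restrict the induction to spines obtained from the given one by reducing components and dropping final arguments. Their contracta are good. Indeed, type-preserving steps preserve goodness, and high subterms of good terms are good.

For each spine considered, the induction hypothesis shows that its immediate subterms are in W and its reducts are good. It is then good, by (C3) or by the closure property of W. In row 1 the induction formulas are again Π_{n+1}. ∎

Let Φ be the conjunction of (H1), (H2), Lemma 5, the closure of W under subterms, and (C1) and (C4) for Θ. Extend the formulas C_T to high types by the arrow clause.

For each individual type T, the theory EA + Φ proves:

1. C_T ⊆ W;
2. (H1) and (H2) for spines of type T, with "in C_T" in place of "good".

For T ∈ Θ, these are part of Φ. For high T = U→V, we construct their proofs from those for U and V.

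For statement 1, apply the term to a variable, which is in C_U by statement 2. For statement 2, apply the spine to an arbitrary member of C_U ⊆ W. The result is a spine of type V, to which statement 2 for V applies. Also, (C4) at the high type T is a special case of (H2) at V.

For each individual term t, the argument of Corollary 6 now gives an EA-proof of Φ → t ∈ W. This proof is produced primitive recursively from t, verifiably in IΣ₁.

In row 1, Φ is Π_{n+2}, so this implication is Σ_{n+2}. By (K2), IΣ_{n+1} proves ∀t (Φ → t ∈ W). It also proves Φ, and hence ∀t (t ∈ W). In row 2, Φ is a fixed arithmetical sentence, and the same argument works in PA. This completes Theorem A(i). ∎

## 5. Lower bounds

Our systems have a sort N with constructors 0 and s, where s > 0. Their rules are valid in the full set-theoretic type structure, and their patterns are exhaustive. They terminate by §3. So every closed term of type N reduces to the numeral it denotes.

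Add the rule s(x) → x. If a closed term denotes g : ℕ → ℕ, then dc_R(ck) ≥ g(k) for some constant c and all k ≥ 1.

If f is provably total in one of our theories, so is k ↦ max{f(i)+1 : i ≤ k²}. For Theorem A(ii), it therefore suffices to represent an eventual upper bound for each provably total function.

In all rules below, right sides are built from arguments, bound variables, smaller symbols, and calls with smaller argument lists. The F-rules orient them directly.

### 5.1 Rows 2 and 5

HORPO with multiset status orients

> rec(0,x,F) → x,  rec(s(k),x,F) → F k rec(k,x,F).

Any term of T uses finitely many instances of these rules. So (K1) gives row 2.

For row 5, order the sorts by Ω_n > … > Ω₀, and make the argument of each sup_{ij} accessible. Then sup_{ij}(F) ▷_a F, and (2) compares sup_{ij}(F) with F y. So equations (1), read from left to right, have a certificate. Apply (K4).

### 5.2 Row 1

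We use the classical representation of the fast-growing hierarchy by iteration functionals, which goes back to Schwichtenberg.

Let ι₀ = N and ι_{j+1} = ι_j→ι_j. An element of ι_j takes arguments ȳ = y_{j−1},…,y₀, with y_i : ι_i. Let B₁ be the successor function, and put B_{j+1} f ȳ = f^{y₀+1} ȳ. For α < ε₀, define F^j_α ∈ ι_j by

> F^j_0 = B_j,  F^j_{α+1} = B_{j+1} F^j_α,  F^j_λ ȳ = F^j_{λ[y₀]} ȳ.

We use the standard fundamental sequences, with ω^{β+1}[y] = ω^β·(y+1). Then F¹_α is the fast-growing function F_α.

If α is a multiple of ω^β, then

> F^{j+1}_β F^j_α = F^j_{α+ω^β}.  (4)

This follows by induction on β. The zero and limit cases are immediate. For β+1, apply the induction hypothesis y₀+1 times.

For 1 ≤ j < n, take the rules

> i_j(0) → λf.f,  i_j(s(k)) → λf y. f (i_j(k) f y),

where f : ι_j. Then B_{j+1} = λf ȳ. i_j(y₀) f ȳ. Thus B₁,…,B_n are defined within order n.

Fix m. Take a symbol a with m+1 arguments of type N and result type ι_n. Give it lexicographic status and the highest precedence. Its rules are:

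- a(0,…,0) → B_n
- a(x̄, s(k)) → λy. a(x̄,0) (a(x̄,k) y)
- a(x₁,…,x_{m−1}, s(x_m), 0) → λȳ. a(x̄, y₀) ȳ
- a(x₁,…,x_{i−1}, s(x_i), 0,…,0) → λȳ. a(x₁,…,x_i, s(y₀), 0,…,0) ȳ, for i < m.

The certificate is flat and has order n. By lexicographic induction, a(x̄,k) denotes the (k+1)-st iterate of F^n_β, where β = ω^{m−1}x₁ + … + x_m.

By (4), the term a(x̄,0) B_{n−1} … B₁ denotes F_γ, where γ results from β by n−1 exponentiations to base ω. As m and x̄ vary, these γ are cofinal in ω_{n+1}. So (K1) gives row 1.

### 5.3 Rows 3 and 4

Gentzen's jump extends transfinite induction by one exponential, at the cost of a higher type. A polymorphic symbol may call itself at that higher type, and so it can iterate the jump.

Let e₀ = 0. Let e_{β+1} be the least ε-number above e_β, and take suprema at limits. Code the ordinals below ε_{ω^ω} by natural numbers, using the usual notations built from 0, +, ω^· and the e_β. Let |a| be the number of symbols in the notation a, with coefficients written in unary.

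For a type ξ, put

> I(ξ) = (N→(N→ξ)→ξ) → ξ → N → ξ.

Let (Q_a) be a family of subsets of ξ. Call r : N→ξ *correct below c* if r b ∈ Q_b for all ordinals b < c. Call G *progressive* if G a r ∈ Q_a whenever r is correct below a.

Say that H ∈ I(ξ) *solves α* if H G d is correct below α, for every family, every progressive G and every d. Put

> j(α) = ω^{α+1},  ξ′ = N→(N→ξ)→N→ξ.

**Lemma 8.** There is a term J : I(ξ′)→I(ξ) of T, uniform in ξ, such that J H solves j(α) whenever H solves α.

*Proof.* Given G, define K : (N→ξ′)→ξ′ as follows. The value K p c r b is:

- r b, if b < c;
- G c r, if b = c;
- r_{k+1} b, if b = c + ω^{a₁} + … + ω^{a_k} with a₁ ≥ … ≥ a_k and k ≥ 1. Here r₀ = r and r_{i+1} = p a₁ (c + ω^{a₁}·i) r_i.

The operations on notations are primitive recursive, so K is definable in T uniformly in ξ.

Let G be progressive for (Q_a). Let Q′_a be the set of E ∈ ξ′ such that E c r is correct below c + ω^a whenever r is correct below c.

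If p a ∈ Q′_a for all a < γ, then K p ∈ Q′_γ. To check the third case, note that b < c + ω^γ implies a₁ < γ. Hence r_i is correct below c + ω^{a₁}·i, and b < c + ω^{a₁}·(k+1).

Thus λa p. K p is progressive for (Q′_a). Put p = H (λa p. K p) (λc r. r). Then p a ∈ Q′_a for all a < α, so K p ∈ Q′_a for all a ≤ α. It follows that K (λa. K p) ∈ Q′_{α+1}. Define

> J H G d = K (λa. K p) 0 (λb.d).

This is correct below ω^{α+1}. ∎

Let L = λF G d a. F |a| G d a. Suppose F k solves α_k for each k, and every a < α satisfies a < α_{|a|}. Then L F solves α. The condition on a holds in the following two cases.

- **α = e_{β+1} and α_k = j^k(e_β).** Every ε-number in a is at most e_β. Use induction on the notation a.
- **α = e_{γ+ω^{i+1}} and α_k = e_{γ+ω^i·k}, with γ a multiple of ω^{i+1}.** Let e_δ be the largest ε-number in a, with δ = 0 if there is none. Then a < e_{δ+1}. The coefficients of δ are below |a|, so δ+1 ≤ γ + ω^i·|a|.

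**Row 3.** Take the polymorphic recursor, and unary symbols E^m > … > E⁰ of type N→I(ξ) above it. For the available superscripts, take the rules

- E⁰_ξ(0) → λG d a. d
- E^i_ξ(s(k)) → J E^i_{ξ′}(k)
- E^{i+1}_ξ(0) → L (λk. E^i_ξ(k)).

By induction on (i,k), simultaneously for all ground ξ, the term E^i_ξ(k) solves j^k(e_i). As m varies, these ordinals are cofinal in ε_ω. Multiset status suffices.

**Row 4.** Take instead one symbol E with m+1 arguments and lexicographic status. Its rules are

- E_ξ(0,…,0) → λG d a. d
- E_ξ(x̄, s(k)) → J E_{ξ′}(x̄,k)
- E_ξ(x₁,…,x_{i−1}, s(x_i), 0,…,0) → L (λk. E_ξ(x₁,…,x_i, k, 0,…,0)), for 1 ≤ i ≤ m.

By lexicographic induction, E_ξ(x̄,k) solves j^k(e_β), where β = ω^{m−1}x₁ + … + x_m. As m varies, these ordinals are cofinal in ε_{ω^ω}.

Both certificates are regular. Each judgment either has the whole left side of a rule on its left, or compares terms without type variables.

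Finally, let g, d and α be as in (K3), and let H solve α at ξ = N→N. For fixed x, let Q_a consist of the functions φ with the following property: whenever g(x,i) = a, the value φ(i) is the least i′ ≥ i with g(x,i′+1) ≥ g(x,i′). The functional

> G a r i = (if g(x,i+1) < a then r (g(x,i+1)) (i+1) else i)

is progressive. Hence d(x) = H G (λi.0) (g(x,0)) 0.

So every provably total function of CT₀, respectively CT₁, is represented in one of our systems. This completes Theorem A. ∎

## 6. Proof of Theorem B

The idea is to store a number in a type, where the order cannot see it, and then read it back. Direct recursion on the type cannot be oriented. We replace it by a construction modelled on Yablo's paradox.

Put

> S(ξ) = N→ξ→N,  Ψξ = (S(ξ)→N)→(ξ→N)→N.

Take unary symbols δ_ξ : S(ξ)→N and Δ_ξ : N→ξ→N, with Δ > δ > s > 0. Their rules are

- δ_N(x) → 0
- δ_{Ψξ}(x) → s( x 0 (λp q. p (λn a. x s(n) (λp′ q′. q′ a))) )
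- Δ_N(n) → λa.0
- Δ_{Ψξ}(0) → λy. y (λx. δ_ξ(x)) (λa.0)
- Δ_{Ψξ}(s(n)) → λy. y (λx.0) Δ_ξ(n).

The only recursive call lowers a numeral, so core CPO orients these rules.

Put z_ξ = δ_ξ(λn. Δ_ξ(n)). Unfolding the rules gives

> z_{Ψξ} →* s(δ_ξ(λn a. Δ_ξ(n) a)).

The right side denotes z_ξ + 1. Hence z_ξ denotes k when ξ = Ψ^k N.

Add a sort Ω with constructors e and sup : (N→Ω)→Ω. Put sup > Δ, and declare no accessible arguments. The core rules give

> sup(F) ≻_τ F z_ξ.  (5)

This comparison is not regular, because ξ does not occur on its left.

Add the polymorphic recursor on N. Also add symbols M ≃ D of highest precedence and lexicographic status. Both are polymorphic in their result type, and D has a further type parameter ξ. (A dummy argument of type ξ→ξ would make ξ visible in the type of D.) With 1 = s(0), their rules are

- M(e, 1, x, G) → x
- M(sup(F), 1, x, G) → G (λk. D_N(sup(F), 0, k, x, G))
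- D_ξ(t, 0, s(k), x, G) → D_{Ψξ}(t, 0, k, x, G)
- D_ξ(sup(F), 0, 0, x, G) → M(F z_ξ, 1, x, G).

The three calls decrease in the second, third and first argument respectively. The last uses (5). So this finite system has a core certificate.

Translate terms of T(Ω₁) by replacing it(t,x,G) with M(t,1,x,G). Every term reachable from such a translation has these properties:

- the parameters ξ of D, δ and Δ have the form Ψ^i N;
- the second argument of M is 1;
- the first two arguments of D are sup(·) and 0.

On such terms the patterns are exhaustive. The rules are valid when M is read as the iterator, and D_{Ψ^i N}(sup(F),0,k,x,G) is read as it(F(i+k),x,G).

Thus one system computes every function definable in T(Ω₁). Add s(x) → x, and apply (K4) and the argument at the start of §5. ∎

## 7. Proof of Theorem C

### Upper bound

Fix a term t of T. Let Θ be the closure of the types of its subterms under type subexpressions.

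By induction on the definition of HORPO, steps of ≻_H preserve the property that all subterms have types in Θ. So do β-steps. Only finitely many recursors can occur in such terms. Restrict to this finite signature. Use the type order of Lemma 1 with no kept comparisons, and enlarge Θ to a finite set as in §3.3.

Run §3 with all core derivations whose subterms have types in Θ in place of the certificate. After Lemma 1, that section does not use the finiteness of the certificate. The resulting relation ⇝ is arithmetical, and it contains every HORPO step and β-step reachable from t.

In ID₁, the well-founded part W is an inductively defined predicate. The finitely many core predicates C_T are arithmetical in W. Induction on ℕ and on W is available for all formulas. The usual nested inductions give lexicographic and multiset induction over W.

So ID₁ proves t ∈ W. By (K5), the rank of t is below the Bachmann–Howard ordinal.

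### Lower bound

We use a majorization argument in the style of Howard. Define

> ρ(t) = sup{ρ(t″)+1 : t →_β* t′ ≻_H t″}.

This is at most the rank of t. For trees, put |e| = 0 and |sup h| = (sup_n |h(n)|) + 1. This is at least the usual height.

Translate the types of T(Ω₁) by replacing Ω₁ with N. Define a relation t ⊩ a between closed terms of T and set-theoretic objects:

- for a number a, it means ρ(t) ≥ a;
- for a tree a, it means ρ(t) ≥ |a|;
- for a function a, it means that u ⊩ b implies tu ⊩ a(b).

By induction on types, if t reduces to t′ by β or ≻_H, and t′ ⊩ a, then t ⊩ a. Hence abstraction and application preserve the relation in the usual way. It remains to find a related term for each constant of T(Ω₁).

**Constructors.** Use 0 for zero and for e, and λx.s(x) for the successor. The term w = rec(0,0,λx y.y) is above every numeral in HORPO, so w ⊩ n for all n. Therefore λF. s(F w) ⊩ sup.

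**Recursors.** We always have rec(t,x,F) ≻_H x. If ρ(t) ≥ γ+1, choose t →_β* t′ ≻_H t″ with ρ(t″) ≥ γ. Then

> rec(t,x,F) →_β* rec(t′,x,F) ≻_H F t″ rec(t″,x,F).  (6)

By induction on numbers, λt x F. rec(t,x,F) is related to the recursor on N.

For the tree iterator, use

> λt x G. rec(t, x, λk y. G (λn.y)).

If t ⊩ sup h, we can choose t″ in (6) with t″ ⊩ h(n) for all n at once. The right side of (6) then β-reduces to G (λn. rec(t″,x,F)). So the required relation follows by induction on the tree.

Thus for every tree a denoted by a closed term of T(Ω₁), some term t of T has ρ(t) ≥ |a|. By (K5), the ranks are cofinal in the Bachmann–Howard ordinal. ∎
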